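\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Short Proofs for the Howland-Kato Commutator Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Froese and Herbst on the regularity and analyticity of bounded real functions $f$ and $g$ for which $i[f(P),g(Q)]$ is positive. We also show that Kato's conjecture, which is false in general, holds when the commutator has finite rank.
\end{abstract}

\section{Introduction}

Let $P=-i\,d/dx$ and let $Q$ be multiplication by $x$ in $L^2(\R)$. The Howland-Kato problem asks which bounded real functions $f$ and $g$ make
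$$K=i[f(P),g(Q)]$$
a positive operator. It arose from an example of Howland \cite{JSH} and was taken up by Kato \cite{TK}, by Herbst and Kriete \cite{HK}, and by Herbst and Froese \cite{H,FH}. The purpose of this paper is to simplify the proofs in \cite{FH}.

For $a>0$ put $\hat a=\pi/(2a)$ and $S_a=\{|\im z|<a\}$. The class $K_a$ consists of the bounded real functions $h$ on $\R$ which continue analytically to $S_a$ with $\im h(z)\im z\ge0$. Kato \cite{TK} proved that $h\in K_a$ if and only if
\begin{equation}\label{rep}
h(x)=d+\int\tanh\hat a(x-t)\,d\mu(t)
\end{equation}
with $d$ real and $\mu$ a finite positive measure. He also found that the operator $i[\tanh\hat a(P-s),\tanh a(Q-t)]$ is positive and of rank one for all real $s,t$. Hence $K\ge0$ whenever $f\in K_a$ and $g\in K_{\hat a}$, and he suggested the converse.

\begin{conjecture}[Kato]
If $K\ge0$ and $K\ne0$, then, after changing the signs of both functions if necessary, $f\in K_a$ and $g\in K_{\hat a}$ for some $a>0$.
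\end{conjecture}

Frank and Ivanisvili \cite{FI} recently disproved this with $f=g=\arctan$. The theorems of \cite{FH} describe what does follow from positivity.

\emph{Throughout, $f$ and $g$ are real, bounded and measurable, $K\ge0$ and $K\neq0$.} We identify functions which agree a.e., and write $[h]=h(\infty)-h(-\infty)$.

\begin{theorem}\label{derivs}
The functions $f$ and $g$ are absolutely continuous and $f',g'\in L^1$. They are both increasing or both decreasing, and $\tr K=[f][g]/2\pi$.
\end{theorem}

The first sentence is \cite[Theorem 1.1]{FH} and the second is from \cite{HK}. The existing proof starts from monotonicity, which takes delicate estimates on a distribution kernel \cite{HK}. It goes on to the trace class property and continuity, and then uses Brislawn's theory of the diagonal of a kernel and the maximal theorem. In Section 2 we get all the assertions at once by averaging $K$ over translations in momentum. Integrating a positive commutator along a unitary group is the idea behind the Kato-Putnam theorem \cite{TK2}. The formula we arrive at is Kato's formula for the diagonal of $K$, but with no regularity assumed in advance.

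Since $K$ does not change under $(f,g)\mapsto(-f,-g)$, we take $f$ and $g$ increasing in the remaining theorems. The next one is \cite[Theorem 1.4]{FH}, which contains \cite[Theorem 1.3]{FH}. We regard it as the main result of that paper.

\begin{theorem}\label{expdecay}
Let $a>0$. If $\int f'(t)e^{2bt}dt<\infty$ for all $b\in(0,a)$, or for all $b\in(-a,0)$, then $g\in K_a$. The same is true with $f$ and $g$ interchanged. In particular, if $f'$ satisfies this condition for $\hat a$ and $g'$ satisfies it for $a$, then $f\in K_a$ and $g\in K_{\hat a}$.
\end{theorem}

As in \cite{FH}, the imaginary part turns out to be a sum of squares. There this is reached through trace formulas, two regularizations, the representation (\ref{rep}) and a compactness argument for measures. In Section 3 it comes from evaluating one integral.

Section 4 contains the proof of \cite[Theorem 1.5]{FH}:

\begin{theorem}\label{finiterank}
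Suppose $K$ has finite rank. Then
\begin{enumerate}
\item[(i)] $f\in K_a$ and $g\in K_b$ for some $a,b>0$;
\item[(ii)] if $f$ or $g$ has a bounded analytic continuation to $S_c$, it belongs to $K_c$;
\item[(iii)] if $f\in K_\alpha$ and $g\in K_\beta$, then $\alpha\beta\le\pi/2$.
\end{enumerate}
\end{theorem}

The hard part is (i). In \cite{FH} it rests on the Schwartz regularity proved in \cite{HK} and on an inductive estimate of derivatives of all orders. We replace both by the inequality $g'(x+L)\le g'(x)/2$ for large $x$, which can be read off from the kernel of $K$. For (ii) and (iii) we follow the ideas of \cite{FH}.

Froese and Herbst left open whether the conjecture holds in finite rank. In Section 5, which is not needed for the three theorems above, we show that it does. We have not found this result in the literature.

\begin{theorem}\label{classify}
$K$ has finite rank if and only if, for some $r>0$,
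$$f(\xi)=d_1+\sum_{l=1}^m p_l\tanh r(\xi-s_l),\qquad g(x)=d_2+\sum_{l=1}^n q_l\tanh\hat r(x-t_l)$$
with $p_l,q_l>0$ and $s_l,t_l,d_1,d_2$ real. In that case $f\in K_{\hat r}$ and $g\in K_r$.
\end{theorem}

We have nothing to add to the other two theorems in the introduction of \cite{FH}. The one on matrix monotone functions already has a proof of a few lines, and the other is a reduction of the general conjecture. No result of \cite{HK,H,FH} is used below, and Sections 2 and 3 need only elementary Fourier analysis.

Inner products are linear in the second variable, and $\mathcal F\psi(\xi)=\hat\psi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\psi(x)dx$. We have
\begin{equation}\label{sym}
\mathcal FK\mathcal F^{-1}=i[-g(-P),f(Q)].
\end{equation}
Thus the pair $(-g(-\,\cdot),f)$ also satisfies our standing assumptions, and its commutator has the same rank. This is what we mean by \emph{symmetry}.

\section{Proof of Theorem \ref{derivs}}

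Let $\{\phi_j\}$ be any finite or countable family in $L^2$ with
\begin{equation}\label{squares}
(\psi,K\psi)=\sum_j|(\phi_j,\psi)|^2,\qquad\psi\in L^2 .
\end{equation}
For example, take $\phi_j=K^{1/2}e_j$ with $\{e_j\}$ an orthonormal basis. We prove the theorem together with the formulas
\begin{equation}\label{diag}
[f]\,g'=2\pi\sum_j|\phi_j|^2,\qquad [g]\,f'=2\pi\sum_j|\hat\phi_j|^2 .
\end{equation}

\begin{proof}
Put $\rho=\sum_j|\phi_j|^2$, so that $\int\rho=\tr K\in(0,\infty]$. For $\psi\in C_0^\infty(\R)$ let $\psi_t=e^{itQ}\psi$. Plancherel's theorem, applied to each $\bar\phi_j\psi$, gives
\begin{equation}\label{planch}
\int(\psi_t,K\psi_t)\,dt=2\pi\int\rho|\psi|^2dx,
\end{equation}
where both sides might be infinite.

We compute the left side a second time, using the cutoff $w(t/L)$, $w(t)=e^{-t^2}$. Define
$$f_L(\xi)=\int w(t/L)\,\big(f(\xi+t)-f(t)\big)\,dt .$$
Then $f_L(0)=0$. Substituting $t\to t-\xi$ in the first term and differentiating, we find
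$$f_L'(0)=-\int w'(s)f(Ls)\,ds,\qquad \|f_L''\|_\infty\le\|w''\|_1\|f\|_\infty/L .$$
The numbers $f_L'(0)$ are bounded, so they converge to some real $\gamma$ along a sequence $L\to\infty$. By Taylor's formula, $f_L(P)\psi\to\gamma P\psi$ in $L^2$ along this sequence. Since $e^{-itQ}f(P)e^{itQ}=f(P+t)$, and constants drop out of a commutator,
\begin{align*}
\int w(t/L)(\psi_t,K\psi_t)\,dt&=(\psi,i[f_L(P),g(Q)]\psi)=-2\im(f_L(P)\psi,g\psi)\\
&\longrightarrow-2\gamma\im(P\psi,g\psi)=-\gamma\int g\,(|\psi|^2)'dx .
\end{align*}
Monotone convergence and (\ref{planch}) now give
$$2\pi\int\rho|\psi|^2dx=-\gamma\int g\,(|\psi|^2)'dx .$$
In particular $\rho$ is locally integrable. Every real test function $\chi$ is a difference of squares of test functions, because $4\chi=(\chi+\theta)^2-(\chi-\theta)^2$ if $\theta=1$ on the support of $\chi$. Hence
$$\gamma g'=2\pi\rho$$
in the sense of distributions. As $\rho\ne0$, we have $\gamma\neq0$. So $g$ is monotone and locally absolutely continuous, and $g'\in L^1$ because $g$ is bounded.

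By symmetry the same is true of $f$. Thus $f(\pm\infty)$ exist, and the formula for $f_L'(0)$ shows that $\gamma=[f]$. This is the first formula in (\ref{diag}), and the second follows from (\ref{sym}). Integration gives $[f][g]=2\pi\tr K>0$, so $f$ and $g$ are monotone in the same direction.
\end{proof}

\section{Proof of Theorem \ref{expdecay}}

From now on $f$ and $g$ are increasing. We first recall Kato's formula for the kernel of $K$. Put
$$F(u)=\frac1{2\pi}\int f'(\xi)e^{iu\xi}d\xi .$$
The operator $f(P)$ is convolution with a tempered distribution $T$ satisfying $-iuT=F$. So between $L^2$ functions supported in disjoint compact intervals it has the kernel $iF(x-y)/(x-y)$. On the other hand $\sum_j\|\phi_j\|^2<\infty$, so $K$ has the square integrable kernel $\sum_j\phi_j(x)\overline{\phi_j(y)}$. Comparing the two off the diagonal, we get
\begin{equation}\label{kernel}
K(x,y):=\frac{g(x)-g(y)}{x-y}\,F(x-y)=\sum_j\phi_j(x)\overline{\phi_j(y)}\quad\text{for a.e. }(x,y).
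\end{equation}

By symmetry, Theorem \ref{expdecay} reduces to the following statement.

\begin{proposition}
If $M(b)=\int g'(x)e^{2bx}dx$ is finite for all $b\in(0,a)$, or for all $b\in(-a,0)$, then $f\in K_a$.
\end{proposition}

\begin{proof}
For $b$ in the given interval put $u_j(x)=e^{bx}\phi_j(x)$. By (\ref{diag}), $\sum_j\|u_j\|^2<\infty$, so $\sigma_b=\sum_j|\hat u_j|^2$ is a non-negative integrable function. By Plancherel's theorem and (\ref{kernel}), for a.e.\ $k$,
\begin{align}
\int\sigma_b(\xi)e^{ik\xi}d\xi&=\sum_j\int u_j(x+k)\overline{u_j(x)}\,dx\nonumber\\
&=\frac{F(k)}k\int e^{b(2x+k)}\int_x^{x+k}g'(t)\,dt\,dx
=M(b)\,F(k)\,\frac{\sinh bk}{bk}.\label{key}
\end{align}
The last step is Fubini's theorem.

The left side of (\ref{key}) is bounded in $k$, and $|b|$ may be taken as close to $a$ as we like. Hence $e^{s|k|}F(k)$ is integrable for every $s<a$. It follows that $f'(\xi)=\int F(k)e^{-ik\xi}dk$, and with it $f$, continues analytically to $S_a$. Since $f$ is real on $\R$, Fourier inversion in (\ref{key}) gives, for a.e.\ $\xi$,
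$$\frac{\im f(\xi+ib)}b=\frac1{2b}\int_{-b}^bf'(\xi+is)\,ds=\int F(k)\frac{\sinh bk}{bk}e^{-ik\xi}dk=\frac{2\pi\sigma_b(\xi)}{M(b)}\ge0 .$$
The left side is continuous in $\xi$ and even in $b$. Therefore $f\in K_a$.
\end{proof}

\section{Finite rank $K$}

In this section and the next we use (\ref{squares}) with linearly independent functions $\phi_1,\dots,\phi_N$. Write $\Phi=(\phi_1,\dots,\phi_N)$, so that $K(x,y)=(\Phi(y),\Phi(x))$ in the inner product of $\C^N$. Define
$$r=\sup\Big\{s:\int f'(t)e^{2s|t|}dt<\infty\Big\},\qquad r'=\sup\Big\{s:\int g'(t)e^{2s|t|}dt<\infty\Big\}.$$

\begin{lemma}\label{decay}
The numbers $r$ and $r'$ are positive.
\end{lemma}

\begin{proof}
By linear independence we can choose $\delta>0$, and then $A>0$ so large, that
$$\int_{-\infty}^A|(\Phi(y),v)|^2dy\ge\delta|v|^2\quad(v\in\C^N),\qquad g(A)-g(-A)\ge[g]/2 .$$
Let $L\ge2A$ and $y<A<x$. The points $(x+L,y)$ and $(x,y-L)$ have the same difference of coordinates, and
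$$0\le g(x+L)-g(y)\le[g]\le2\big(g(x)-g(y-L)\big).$$
So (\ref{kernel}) gives, almost everywhere,
$$|(\Phi(y),\Phi(x+L))|=|K(x+L,y)|\le2|K(x,y-L)|\le2|\Phi(x)|\,|\Phi(y-L)| .$$
Squaring and integrating over $y<A$, we obtain
$$\delta|\Phi(x+L)|^2\le4|\Phi(x)|^2\int_{-\infty}^{A-L}|\Phi|^2dy .$$
Fix $L$ so that the last integral is at most $\delta/8$. By (\ref{diag}), $g'(x+L)\le g'(x)/2$ for a.e.\ $x>A$. Thus the integral of $g'$ over $(A+nL,A+(n+1)L)$ is at most $2^{-n}[g]$, and $\int_0^\infty g'(x)e^{2sx}dx<\infty$ for small $s>0$. Repeated use of symmetry gives the same conclusion for $f$, $-g(-\,\cdot)$ and $-f(-\,\cdot)$ in place of $g$.
\end{proof}

We will use the Paley-Wiener theorem in this form \cite[Theorem IX.13]{RS}: if $\phi$ is analytic in $S_m$ and $\sup_{|y|\le s}\|\phi(\cdot+iy)\|_2<\infty$ for all $s<m$, then $e^{s|\xi|}\hat\phi\in L^2$ for all $s<m$.

\begin{proof}[Proof of Theorem \ref{finiterank}]
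Part (i) follows from Lemma \ref{decay} and Theorem \ref{expdecay}.

If $f\in K_\alpha$, differentiating (\ref{rep}) shows that $f'(t)\ge Ce^{-2\hat\alpha|t|}$ with $C>0$. Hence
\begin{equation}\label{upper}
f\in K_\alpha\quad\Longrightarrow\quad r\le\hat\alpha .
\end{equation}
In particular $r$ is finite, and $g\in K_r$ by Theorem \ref{expdecay}. The function $F$ is analytic in $S_{2r}$ and bounded in each smaller strip.

For a.e.\ $y$, (\ref{kernel}) holds for a.e.\ $x$. The vectors $\Phi(y)$ belonging to these $y$ span $\C^N$, by linear independence. So there are $y_1,\dots,y_N$ such that every $\phi_j$ is a linear combination of the functions
\begin{equation}\label{columns}
K(z,y_l)=\frac{g(z)-g(y_l)}{z-y_l}\,F(z-y_l),\qquad l=1,\dots,N .
\end{equation}
Suppose that $g$ is analytic in $S_c$ and bounded in each smaller strip, and let $m=\min(c,2r)$. The functions (\ref{columns}) are then analytic in $S_m$ and are $O((1+|z|)^{-1})$ in each smaller strip. By the Paley-Wiener theorem and (\ref{diag}), $r\ge\min(c,2r)$. This forces $c\le r$, so $g\in K_c$. By symmetry we have (ii).

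If $g\in K_\beta$, then $g$ is bounded in each strip smaller than $S_\beta$, by (\ref{rep}). So $\beta\le r$ by the last paragraph, and (\ref{upper}) gives (iii).
\end{proof}

\section{The Kato conjecture holds in finite rank}

Here we prove Theorem \ref{classify}. If $f$ and $g$ have the stated form, $K$ is a finite sum of Kato's rank one commutators. For the converse we keep the notation of Section 4 and put $G(u)=F(u)/u$. We will show that $g$ is real on the boundary of $S_r$, apart from finitely many poles.

We take the version of $\Phi$ given by (\ref{columns}), which is analytic in $S_r$. Then (\ref{kernel}) extends by analyticity to
\begin{equation}\label{complex}
K(z,w)=\sum_j\phi_j(z)\overline{\phi_j(\bar w)},\qquad z,w\in S_r .
\end{equation}
The first step uses a device familiar from the theory of addition theorems.

\begin{lemma}
The functions $g$ and $\Phi$ are meromorphic in $S_{2r}$, and $\Phi$ is analytic wherever $g$ is.
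\end{lemma}

\begin{proof}
Take distinct real points $x_0,\dots,x_N$. The $N+1$ functions $K(\cdot,x_l)$ lie in the span of the $\phi_j$, so they satisfy a nontrivial relation $\sum_lc_lK(\cdot,x_l)=0$. That is,
$$g(z)\sum_lc_lG(z-x_l)=\sum_lc_lg(x_l)G(z-x_l).$$
Both sums are meromorphic in $S_{2r}$. The one on the left is not identically zero: since $F(0)>0$, it has a pole at each $x_l$ with $c_l\ne0$. This continues $g$, and (\ref{columns}) continues $\Phi$.
\end{proof}

Next we need Landau's theorem \cite[Chapter II, Theorem 5b]{W}: if $h\ge0$ and $\int_0^\infty h(\xi)e^{2y\xi}d\xi$ converges for $y<r$ and diverges for $y>r$, then this function of $y$ has no analytic continuation to a neighborhood of $r$.

\begin{lemma}\label{boundary}
On the line $\im z=r$ the function $g$ has at most $N$ poles, and it is real at all other points.
\end{lemma}

\begin{proof}
Setting $z=x+iy$ and $w=\bar z$ in (\ref{complex}), we get
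$$F(2iy)\,\im g(x+iy)=y\,|\Phi(x+iy)|^2,\qquad|y|<r .$$
Suppose $g$ is analytic and not real at $x+ir$. By reflection the same is true at $x-ir$. Dividing by $\im g(x+iy)$, we see that
$$2\pi F(2iy)=\int f'(\xi)e^{-2y\xi}d\xi$$
continues analytically across both $y=r$ and $y=-r$. But by the definition of $r$, Landau's theorem applies to the integral over one of the half-lines, making it singular at one of these two points. The integral over the other half-line is analytic at that point. This is a contradiction.

To count the poles, let $V$ be the span of the functions $\bar\phi_j$ on $\R$. By continuation of (\ref{complex}) in $z$, the function $y\mapsto(g(z)-g(y))G(z-y)$ lies in $V$ for every non-real $z\in S_{2r}$ which is not a pole of $g$. Divide it by $g(z)$ and let $z$ tend to a pole $t+ir$. As $V$ is finite dimensional, the pointwise limit $y\mapsto G(t+ir-y)$ lies in $V$. These limits are translates of the non-zero $L^2$ function $G(ir-\cdot)$, and the Fourier transform shows that distinct translates are linearly independent. So there are at most $N$ poles.
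\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Since $g\in K_r$, it has the form (\ref{rep}) with $a=r$. For $0<y<r$ the function
$$x\mapsto\im\tanh\hat r(x+iy)=\frac{\sin2\hat ry}{\cosh2\hat rx+\cos2\hat ry}$$
is positive and has integral $2y$, and its mass concentrates at $x=0$ as $y\uparrow r$. Therefore $\im g(x+iy)\,dx\to2r\,d\mu(x)$ when tested against continuous functions of compact support. By Lemma \ref{boundary}, $\im g(x+iy)\to0$ locally uniformly outside a finite set. Hence $\mu$ is a finite sum of point masses, and $g$ has the stated form.

It follows that $g'(x)$ lies between two positive multiples of $e^{-2\hat r|x|}$, so $r'=\hat r$. By symmetry, $f$ has the form (\ref{rep}) with $a=r'=\hat r$ and a finitely supported measure. This is the stated form of $f$.
\end{proof}

\end{document}
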